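# A short proof of Tannaka duality for proper Lie groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trentinaglia proved that a proper Lie groupoid can be reconstructed, together with its smooth structure, from its representations on smooth Euclidean fields. We give a short, self-contained proof. It uses no linearization theorem, no Morita equivalence and no representation theory of compact groups. Eigenfunctions of convolution operators on a source fibre turn out to be smooth matrix coefficients, which gives injectivity and the smooth structure together. Surjectivity follows from one identity between Haar integrals.

## 1. Introduction

Let $G\rightrightarrows M$ be a Lie groupoid with source $s$ and target $t$. Manifolds are Hausdorff and second countable, and $G$ is *proper* if $(s,t):G\to M\times M$ is a proper map. The representations of $G$ on smooth Euclidean fields determine a groupoid $\mathcal T$ over $M$, a topology and a sheaf of real functions $\mathcal R^\infty$ on $\mathcal T$, and a homomorphism $\pi:G\to\mathcal T$. The definitions are recalled in §2. We prove the main theorem of Trentinaglia's thesis [T1, Introduction and §20], also published in [T2].

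**Theorem.** *For every proper Lie groupoid $G$, the map $\pi:G\to\mathcal T$ is a homeomorphism that identifies $\mathcal R^\infty$ with the sheaf of smooth real functions on $G$. Thus $(\mathcal T,\mathcal R^\infty)$ is a Lie groupoid, and $\pi$ is an isomorphism of Lie groupoids.*

### Previous work

The proof in [T1, T2] has three parts.

* **Injectivity** comes from Zung's linearization theorem [Z]. One linearizes $G$ on a slice, takes a faithful representation of the compact isotropy group, transports it to an invariant open set by Morita invariance, and cuts it off [T1, §§4, 14, 20].
* **Surjectivity** is reduced to Tannaka duality for compact groups. The reduction needs a categorical lemma and an extension theorem for intertwiners of isotropy representations [T1, §§10, 15, 17].
* **The topology and the smooth structure** are recovered by two further arguments, using faithful isotropy representations and the principal bundle structure of source fibres [T1, §20].

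Zung's theorem now has simpler proofs, due to Crainic and Struchiner [CS], del Hoyo and Fernandes [HF], and Meinrenken [Me]. To my knowledge, the simplest existing proof of the Theorem is Trentinaglia's with one of these substituted for Zung's. The substitution leaves all the other steps in place.

There are related results for topological groupoids. Amini [A] adapts the convolution argument of Peter and Weyl to compact groupoids. Bos [B] proves a Peter–Weyl theorem for proper groupoids under a hypothesis on extending isotropy representations. Trentinaglia [T4] constructs enough continuous representations locally by extending a theorem of de la Harpe and Karoubi on almost representations, and deduces a purely topological Tannaka theorem. The Theorem above requires smooth representations and recovers the smooth structure.

### What is new

The contribution is the proof, which rests on two statements.

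1. Every eigenfunction, with nonzero eigenvalue, of a smooth self-adjoint convolution operator on a source fibre is the restriction of a matrix coefficient of a global representation (§3). Consequently, matrix coefficients separate points and tangent vectors, by the same argument for both.
2. The Haar integral is invariant under translation by arrows of $\mathcal T$ (§4). Consequently, $\pi$ is onto.

Isotropy groups, slices and the geometry of orbits play no role. No result of [T1–T4] is used. Tannaka duality for compact Lie groups is obtained as the case where $M$ is a point.

Several ideas are borrowed. Convolution eigenspaces go back to Peter and Weyl. Following them in families by a contour integral is standard perturbation theory [K]; compare the correspondence between projections and equivariant vector bundles in [EM]. Comparing two integrals by Stone–Weierstrass is the classical method for compact groups [BtD, III.7]. The cut-off in Lemma 2 is Trentinaglia's [T1, §20], and we verify it in full.

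Besides basic calculus and topology, including tubular neighbourhoods, we use three textbook theorems.

* **Inverse function theorem.** A smooth map that is injective on a compact set, and has invertible differential at each of its points, maps a neighbourhood of that set diffeomorphically onto an open set.
* **Spectral theorem.** A compact self-adjoint operator has an orthonormal basis of eigenvectors. Its nonzero spectrum consists of isolated eigenvalues of finite multiplicity.
* **Stone–Weierstrass theorem.** On a compact Hausdorff space, a unital algebra of continuous complex functions that is closed under conjugation and separates points is uniformly dense.

## 2. Definitions

These are the definitions of [T1, §§13, 16, 18], written out fibrewise. Inner products are linear in the first variable.

### Fields and representations

A *smooth Euclidean field* $E$ over $M$ is a family of finite-dimensional complex Hilbert spaces $E_x$ with a sheaf of $C^\infty_M$-modules of local sections, called *smooth*, such that:

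1. the values of smooth sections span each $E_x$;
2. inner products of smooth sections are smooth functions;
3. the sheaf is locally finitely generated.

(In [T1] the values need only be dense in a Hilbert space, but condition 3 then forces finite dimension.) Multiplying by a bump function shows that every vector is the value of a global smooth section.

A *metric* on $E$ is any family $\phi$ of inner products satisfying condition 2. A *morphism* is a family of linear maps that takes smooth sections to smooth sections. Direct sums, tensor products and conjugates are formed fibrewise. Their smooth sections are locally generated by $\xi\oplus\eta$, $\xi\otimes\eta$ and $\bar\xi$, for smooth $\xi,\eta$.

A *representation* of $G$ is such a field with linear maps $\rho(g):E_{sg}\to E_{tg}$ that respect units and composition and form a morphism $s^*E\to t^*E$. The last condition means that for every smooth local section $\xi$ we can write, locally in $g$,

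$$\rho(g)\,\xi(sg)=\sum_{i=1}^n c_i(g)\,\xi_i(tg) \tag{1}$$

with smooth functions $c_i$ and smooth sections $\xi_i$. Morphisms of representations are equivariant morphisms of fields. The trivial representation $\mathbf 1$ has fibres $\mathbb C$, and its smooth sections are the smooth functions.

### The Tannakian groupoid

An arrow $\lambda:x\to y$ of $\mathcal T$ is a family of linear isomorphisms $\lambda_E:E_x\to E_y$, natural in the representation $E$, such that

$$\lambda_{E\otimes F}=\lambda_E\otimes\lambda_F,\qquad \lambda_{\mathbf 1}=\mathrm{id},\qquad \lambda_{\bar E}=\overline{\lambda_E}.$$

Naturality also gives $\lambda_{E\oplus F}=\lambda_E\oplus\lambda_F$. Arrows are composed componentwise, and $\pi(g)_E=\rho(g)$.

Let $\mathcal R$ be the set of functions on $\mathcal T$ of the form

$$r(\lambda)=\phi\bigl(\lambda_E\,\xi(s\lambda),\ \eta(t\lambda)\bigr), \tag{2}$$

where $E$ is a representation, $\phi$ is a metric on it, and $\xi,\eta$ are global smooth sections. The topology of $\mathcal T$ is the coarsest that makes these functions continuous. The sheaf $\mathcal R^\infty$ consists of the functions locally of the form $F(r_1,\dots,r_n)$, with $F:\mathbb R^n\to\mathbb R$ smooth and $r_i\in\mathcal R$ real-valued.

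Direct sums, tensor products and conjugates show that $\mathcal R$ is an algebra closed under conjugation. Taking $E=\mathbf 1$ shows that it contains $b\circ s$ and $b\circ t$ for all $b\in C^\infty(M)$. These functions separate arrows with different endpoints. Distinct arrows with the same endpoints are separated by some function (2), because global sections attain every vector. So $\mathcal R$ separates points, $\mathcal T$ is Hausdorff, and $s,t:\mathcal T\to M$ are continuous.

By (1), the function $g\mapsto\phi(\rho(g)\xi(sg),\eta(tg))$ is smooth on its domain for all smooth local sections $\xi,\eta$. In particular, the *matrix coefficients* $r\circ\pi$, for $r\in\mathcal R$, are smooth, and $\pi$ is continuous.

### Haar integrals

From now on $G$ is proper. Write $G_x=s^{-1}(x)$ for the source fibre and $1_x$ for the unit at $x$. Properness gives:

**(P)** For compact $C\subset M$, the map $s:t^{-1}(C)\to M$ is proper, and hence closed.

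Choose a metric on the vector bundle $\ker ds$ along the units, and extend it over $G$ by right translation. The resulting Riemannian measures $\mu_x$ on $G_x$ are positive smooth densities that depend smoothly on $x$. For $g:x\to y$, the diffeomorphism $G_y\to G_x$, $h\mapsto hg$, carries $\mu_y$ to $\mu_x$. Moreover:

**(I)** Let $p:Y\to M$ be smooth and $C\subset M$ compact. Let $F$ be a smooth function on $\{(y,h):p(y)=sh\}$ that vanishes whenever $th\notin C$. Then $y\mapsto\int_{G_{p(y)}}F(y,h)\,d\mu_{p(y)}(h)$ is smooth.

Indeed, by (P) the integration takes place in a fixed compact set, locally in $y$. Use a partition of unity subordinate to submersion charts for $s$, and differentiate under the integral sign.

## 3. Matrix coefficients separate points and tangent vectors

Call $k\in C_c^\infty(G)$ *Hermitian* if $k(g^{-1})=\overline{k(g)}$. Fix such a $k$, and put $C=s(\operatorname{supp}k)=t(\operatorname{supp}k)$. Define an operator on $L^2(G_x,\mu_x)$ by

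$$(K_xf)(h)=\int_{G_x}k(hl^{-1})\,f(l)\,d\mu_x(l).$$

Its integral kernel is smooth, Hermitian, and supported in the compact set $(G_x\cap t^{-1}(C))^2$. So $K_x$ is compact and self-adjoint, and its range consists of smooth functions vanishing outside $t^{-1}(C)$.

For $g:x\to y$, right translation $(R_gf)(h)=f(hg)$ is a unitary map $L^2(G_x)\to L^2(G_y)$. We have $R_{g'g}=R_{g'}R_g$, and invariance of $\mu$ gives

$$K_yR_g=R_gK_x. \tag{3}$$

Let $D\subset\mathbb C\setminus\{0\}$ be a closed disc, and put

$$U=\{x\in M:\ \operatorname{spec}K_x\cap\partial D=\varnothing\}.$$

For $x\in U$, let $E_x$ be the sum of the eigenspaces of $K_x$ with eigenvalue in $D$. It is a finite-dimensional space of smooth functions vanishing outside $t^{-1}(C)$. By (3), the set $U$ is invariant, and $R_gE_{sg}=E_{tg}$ whenever $sg\in U$.

**Lemma 1.** *Every $z\in U$ has an open neighbourhood $V$ in $M$, contained in $U$, with smooth functions $e_1,\dots,e_d$ on $s^{-1}(V)$ that restrict to an orthonormal basis of $E_x$ for each $x\in V$.*

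*Proof.* We first move the operators to a fixed Hilbert space. Choose a nonempty, relatively compact open set $N\subset G_z$ containing $G_z\cap t^{-1}(C)$. Let $q$ be a smooth retraction of a tubular neighbourhood of $G_z$ onto $G_z$. The map $(s,q)$, with values in $M\times G_z$, sends $m\in G_z$ to $(z,m)$ and has invertible differential along $G_z$. By the inverse function theorem it has an inverse $\Phi$ defined near $V\times\overline N$, for some open $V\ni z$.

By (P), the set $s\bigl(t^{-1}(C)\setminus\Phi(V\times N)\bigr)$ is closed, and it misses $z$. Removing it from $V$, we obtain

$$G_x\cap t^{-1}(C)\subset\Phi(\{x\}\times N)\qquad(x\in V). \tag{4}$$

Write $\Phi(x,\cdot)^*\mu_x=w(x,\cdot)^2\mu_z$, with $w$ smooth and positive. Define an isometric embedding $J_x:L^2(N,\mu_z)\to L^2(G_x)$ by

$$(J_xu)(\Phi(x,m))=u(m)/w(x,m),$$

extended by zero. By (4), we have $K_x=J_x\widetilde K_xJ_x^*$, where $\widetilde K_x$ is the operator on $L^2(N)$ with integral kernel

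$$\kappa(x,m,m')=w(x,m)\;k\bigl(\Phi(x,m)\Phi(x,m')^{-1}\bigr)\;w(x,m').$$

So $J_x$ identifies the eigenspaces of $\widetilde K_x$ and $K_x$ for every nonzero eigenvalue. Since $\kappa$ is smooth near $V\times\overline N\times\overline N$ and $\overline N$ is compact, $x\mapsto\widetilde K_x$ is smooth in operator norm.

The invertible operators form an open set on which inversion is smooth. Hence, after shrinking $V$, we have $V\subset U$, and

$$P_x=\frac1{2\pi i}\oint_{\partial D}(\zeta-\widetilde K_x)^{-1}\,d\zeta$$

is smooth in $x\in V$. Evaluating on eigenvectors shows that $P_x$ is the orthogonal projection onto $J_x^{-1}E_x$.

Let $u_1,\dots,u_d$ be a basis of the range of $P_z$. Projections at distance less than $1$ have the same rank. So, after shrinking $V$ again, the $P_xu_i$ form a basis of the range of $P_x$ for all $x\in V$. The $\widetilde K_xP_xu_i$ do too, because $0\notin D$. The function

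$$(x,m)\longmapsto(\widetilde K_xP_xu_i)(m)=\int_N\kappa(x,m,m')\,(P_xu_i)(m')\,d\mu_z(m')$$

is smooth, being the pairing of two smooth $L^2(N)$-valued maps.

The bases $J_x\widetilde K_xP_xu_i$ of $E_x$ therefore define functions on $s^{-1}(V)$ that are smooth on $\Phi(V\times N)$ and vanish outside the closed set $t^{-1}(C)$. By (4), they are smooth everywhere. Finally apply the Gram–Schmidt process, which preserves smoothness by (I). ∎

**Lemma 2.** *Every eigenfunction $f$ of $K_x$ with nonzero eigenvalue is the restriction to $G_x$ of a matrix coefficient.*

*Proof.* Choose a small disc $D$ about the eigenvalue, so that $x\in U$ and $f\in E_x$. The frames of Lemma 1 have smooth transition matrices by (I), so they make $E$ a smooth Hermitian vector bundle over the open set $U$, of locally constant rank. In frames $(e_j)$ near $sg$ and $(e'_i)$ near $tg$, the matrix of $R_g$ is

$$c_{ij}(g)=\int_{G_{tg}}e_j(hg)\,\overline{e'_i(h)}\,d\mu_{tg}(h),$$

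which is smooth by (I).

We now cut $E$ off. Take $b\in C_c^\infty(U)$ with $b\ge0$ and $b(x)>0$, and put

$$a(y)=\int_{G_y}b(th)\,d\mu_y(h)\qquad(y\in M).$$

Then $a$ is smooth, $a\circ s=a\circ t$, and $a(x)>0$. Rescale $b$ so that $a(x)=1$. The support of $a$ lies in $s(t^{-1}(\operatorname{supp}b))$, which is closed by (P) and contained in $U$ by invariance.

Let $E^a_y=E_y$ where $a(y)\ne0$, and $E^a_y=0$ elsewhere on $M$. Call a local section of $E^a$ smooth if, near each point of $U$ in its domain, it equals $a\xi$ for a smooth section $\xi$ of $E$. Over $U$, inner products of such sections have the form $a^2\langle\xi,\eta\rangle$, and the $ae_j$ are local generators. Over $M\setminus\operatorname{supp}a$ everything is zero. These two open sets cover $M$, so $E^a$ is a smooth Euclidean field. The maps $R_g$ on its nonzero fibres make it a representation, since $a\circ s=a\circ t$ gives condition (1):

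$$R_g\bigl((ae_j)(sg)\bigr)=\sum_ic_{ij}(g)\,(ae'_i)(tg).$$

For $y\in U$, define $\delta(y)\in E_y$ by $\langle u,\delta(y)\rangle=u(1_y)$ for all $u\in E_y$. Locally $\delta(y)=\sum_i\overline{e_i(1_y)}\,e_i|_{G_y}$, so $\delta$ is smooth. Choose a smooth section $\xi$ of $E$ over $U$ with $\xi(x)=f$. Then $a\xi$ and $a\delta$, extended by zero, are global smooth sections of $E^a$. For $g\in G_x$ we have $a(sg)=a(tg)=1$, and so

$$\bigl\langle R_g\bigl((a\xi)(sg)\bigr),\ (a\delta)(tg)\bigr\rangle=(R_gf)(1_{tg})=f(g).\qquad∎$$

**Proposition 3.** *If all matrix coefficients agree at $g,g'\in G$, then $g=g'$. If all their differentials vanish on $X\in TG$, then $X=0$.*

*Proof.* The functions $b\circ s$ are matrix coefficients. So in the first case $g$ and $g'$ lie in one fibre $G_x$, and in the second case $X$ is tangent to a fibre $G_x$. Define a functional on $C^\infty(G_x)$ by $Lf=f(g)-f(g')$ or $Lf=df(X)$, respectively. By hypothesis, $L$ annihilates the restrictions of all matrix coefficients.

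Let $k$ be Hermitian. For every $f\in L^2(G_x)$,

$$L(K_xf)=\int_{G_x}\psi(l)f(l)\,d\mu_x(l),\qquad\text{where }\ \psi(l)=L\bigl(h\mapsto k(hl^{-1})\bigr).$$

The function $\psi$ is smooth and compactly supported. The left side vanishes for every eigenvector $f$ of $K_x$: trivially if the eigenvalue is zero, and by Lemma 2 otherwise. The spectral theorem gives $\psi=0$. Setting $l=1_x$, we get $L(k|_{G_x})=0$.

Every function in $C_c^\infty(G)$ has the form $k_1+ik_2$ with $k_1,k_2$ Hermitian. So $L$ annihilates the restrictions of all such functions, which forces $g=g'$ or $X=0$, respectively. ∎

## 4. Surjectivity

**Proposition 4.** *Every arrow $\lambda:x\to y$ of $\mathcal T$ lies in $\pi(G)$.*

*Proof.* The map $G_y\to\mathcal T$, $h\mapsto\pi(h)\lambda$, is continuous. Indeed, for $r$ as in (2),

$$r(\pi(h)\lambda)=\phi\bigl(\rho(h)\lambda_E\xi(x),\ \eta(th)\bigr),$$

and this is smooth in $h$ because $\lambda_E\xi(x)$ is the value at $y$ of a smooth section.

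Choose $b\in C_c^\infty(M)$ with $b\ge0$ and $b(y)>0$, and put $S=t^{-1}(\operatorname{supp}b)$. By (P), the sets

$$A=\pi(G_x\cap S),\qquad B=\pi(G_y\cap S)\,\lambda$$

are compact subsets of the Hausdorff space $\mathcal T$. Note that $\lambda\in B$. We claim that every continuous function $r$ on $A\cup B$ satisfies

$$\int_{G_y\cap S}b(th)\,r(\pi(h)\lambda)\,d\mu_y(h)=\int_{G_x\cap S}b(th)\,r(\pi(h))\,d\mu_x(h). \tag{5}$$

Both sides are continuous in $r$ for the uniform norm. By Stone–Weierstrass, we may therefore assume that $r$ has the form (2). For $z\in M$, define

$$\alpha_z:E_z\to\mathbb C,\qquad \alpha_z(v)=\int_{G_z}b(th)\,\phi\bigl(\rho(h)v,\ \eta(th)\bigr)\,d\mu_z(h).$$

By (I), $\alpha$ takes smooth sections to smooth functions. By invariance of $\mu$, we have $\alpha_{tg}\circ\rho(g)=\alpha_{sg}$. Thus $\alpha:E\to\mathbf 1$ is a morphism of representations. Naturality of $\lambda$ gives

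$$\alpha_y\circ\lambda_E=\lambda_{\mathbf 1}\circ\alpha_x=\alpha_x.$$

Evaluating at $\xi(x)$ yields (5).

Suppose that $\lambda\notin A$. By Urysohn's lemma there is a continuous $r\ge0$ on $A\cup B$ with $r|_A=0$ and $r(\lambda)=1$. The right side of (5) is then zero. The left side is positive, since its integrand is nonnegative and is positive near $h=1_y$. This contradiction shows that $\lambda\in A$. ∎

## 5. Proof of the Theorem

By Propositions 3 and 4, the continuous homomorphism $\pi$ is bijective.

Let $W\subset M\times M$ be open and relatively compact. Then $\pi$ restricts to a continuous bijection from the compact set $(s,t)^{-1}(\overline W)\subset G$ onto the Hausdorff space $(s,t)^{-1}(\overline W)\subset\mathcal T$. This restriction is a homeomorphism. The open sets $(s,t)^{-1}(W)$ cover $\mathcal T$, so $\pi^{-1}$ is continuous.

Functions in $\mathcal R^\infty$ pull back to smooth functions, because matrix coefficients are smooth. Conversely, fix $g\in G$. Since $\mathcal R$ is closed under taking real and imaginary parts, Proposition 3 shows that the differentials of the real matrix coefficients span $T_g^*G$. Hence some of them, say $r_1\circ\pi,\dots,r_n\circ\pi$, are local coordinates at $g$. Every smooth real function defined near $g$ then agrees near $g$ with $F(r_1,\dots,r_n)\circ\pi$ for some smooth $F:\mathbb R^n\to\mathbb R$.

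So $\pi$ identifies $\mathcal R^\infty$ with the sheaf of smooth real functions on $G$. Thus $(\mathcal T,\mathcal R^\infty)$ is a manifold and $\pi$ is a diffeomorphism. Since $\pi$ is also an isomorphism of groupoids over $M$, the groupoid $\mathcal T$ is a Lie groupoid and $\pi$ is an isomorphism of Lie groupoids. ∎

**Remark.** Section 4 is independent of §3. It applies without change to any full subcategory of representations that contains $\mathbf 1$ and is closed under direct sums, tensor products and conjugates. For representations on vector bundles, it reproves the surjectivity theorem of [T3].
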